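\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\dim{\operatorname{dim}}
\def\hyp{\operatorname{dim}_{\rm hyp}}
\def\sing{\operatorname{sing}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\CC{\widehat{\mathbb C}}
\def\S{\mathcal{S}}
\def\B{\mathcal{B}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\begin{document}
\title{The range of the Hausdorff dimension of Julia sets in families of Speiser functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every transcendental meromorphic function $f$ with finitely many singular values we determine which numbers occur as the Hausdorff dimension of the Julia set of $M\circ f$, with $M$ fractional linear. They are the exponents in $(0,2]$ for which an explicit series converges. In particular, functions with two singular values yield exactly the interval $(1/2,2]$, as expected by Bergweiler and Cui.
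\end{abstract}

\section{Introduction and main results}

Let $f\colon\C\to\CC$ be a transcendental meromorphic function. Its Fatou set $F(f)$ is the largest open set on which all iterates $f^k$ are defined and form a normal family, and its Julia set is $J(f)=\CC\setminus F(f)$. The basic theory can be found in~\cite{Ber}.

The critical and asymptotic values of $f$ are called singular values, and they form a set $\sing(f^{-1})\subset\CC$. The function $f$ is in the Speiser class $\S$ if this set is finite, and in $\S_q$ if it has exactly $q$ elements. It is in the Eremenko--Lyubich class $\B$ if the finite singular values form a bounded set. We write $\dim$ for Hausdorff dimension.

Stallard~\cite{St94} proved that $\dim J(f)$ is always positive. Her examples~\cite{St00a,St00b}, together with $\tan z$ and $e^z$, show that every number in $(0,2]$ occurs for some $f\in\B$. The Speiser class is more rigid. Albrecht and Bishop~\cite{AB} found entire functions in $\S$ with $\dim J(f)$ close to~$1$. Bergweiler and Cui~\cite{BC1} showed that every number in $(0,2]$ occurs in~$\S_3$, and later~\cite{BC2} that the dimension of the escaping set can be prescribed at the same time.

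These results rest on functions built for the purpose. In~\cite{BC1,BC2} the dimensions close to $2$ come from poles of high multiplicity, by an estimate of Kotus and Urba\'nski~\cite{KU}. This leaves open which dimensions occur in a \emph{given} family, even for the simplest class~$\S_2$, whose members have no critical points. There $\dim J(f)>1/2$ by~\cite{Bar,May}, and Bara\'nski~\cite{Bar} showed that $\lambda\tan z$ with $0<\lambda\leq1$ yields all values in $(1/2,1]$. It was suggested in~\cite[Section~1]{BC1} that the values in $(1,2]$ also occur in~$\S_2$.

We shall answer this question for every function in the Speiser class. Let
\[
\|f'(z)\|=\frac{|f'(z)|(1+|z|^2)}{1+|f(z)|^2}
\]
be the norm of the derivative in the spherical metric. For $a\notin\overline{\sing(f^{-1})}$ consider the series
\begin{equation}\label{series}
\sum_{f(z)=a}\|f'(z)\|^{-t}.
\end{equation}
For $f\in\S$ its convergence does not depend on~$a$, and it converges for $t=2$; see \S\ref{sub-series}. We denote by $\Theta(f)$ the set of $t\in(0,2]$ for which it converges. Thus $\Theta(f)$ has the form $(\delta,2]$ or $[\delta,2]$.

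\begin{theorem}\label{thm1}
Let $f\in\S$. Then
\[
\{\dim J(M\circ f)\colon M \text{ fractional linear}\}=\Theta(f).
\]
\end{theorem}

Precomposing $f$ with affine maps gives nothing new, up to conjugacy. The theorem shows that in any subclass of $\S$ closed under fractional linear postcomposition, the dimensions fill an interval with right endpoint~$2$. This applies in particular to every class of topologically equivalent functions. If $\infty\notin\sing(f^{-1})$, then $\inf\Theta(f)$ is the dimension of the escaping set, by a theorem of Mayer and Urba\'nski~\cite{MU}.

\begin{corollary}\label{cor1}
We have $\{\dim J(f)\colon f\in\S_2\}=(1/2,2]$. All these values are attained by functions $\lambda\tan z$, and those less than $2$ are attained with $0<|\lambda|<1$.
\end{corollary}

\begin{corollary}\label{cor2}
If $f\in\S$ has order $\rho<\infty$, then $\dim J(M\circ f)$ takes every value in $(2\rho/(2+\rho),2]$. If $f$ is elliptic, then the set of values is exactly $(1,2]$.
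\end{corollary}

So \emph{every} function of order zero in $\S$ yields all of $(0,2]$. Applying this to any one such function in $\S_3$ gives the theorem of~\cite{BC1}.

The main part of Theorem~\ref{thm1} holds far beyond the Speiser class. One isolated singular value suffices, and nothing needs to be assumed about the others.

\begin{theorem}\label{thm2}
Let $f$ be a transcendental meromorphic function, let $v$ be an isolated point of $\sing(f^{-1})$ and let $0<d<2$. Suppose that~\eqref{series} converges for $t=d$ and $a$ in a punctured neighborhood of~$v$. Then there exists a fractional linear transformation $M$ such that $\dim J(M\circ f)=d$ and all singular values of $M\circ f$ are attracted by one attracting fixed point.
\end{theorem}

As in~\cite{BC1}, we apply the intermediate value theorem along a path of maps with an attracting fixed point. The problem is to reach dimensions close to $2$ on such a path when $f$ is given and may have far more singular values than there are parameters. We magnify $f$ near a singularity over~$v$. This collapses all other singular values to a point and produces, in the limit, the function $\tanh z$ or a rational analogue. For these models we let the multiplier of the fixed point approach a root of unity tangentially.

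The use of parabolic implosion to obtain large dimension is due to Shishikura~\cite{Sh}. We follow the variant of McMullen~\cite{McM1}, who obtained the exponent in Lemma~\ref{large} for rational maps. The rescaling is in the spirit of the universality results in~\cite{McM2,ABF2}.

\section{Preliminary results}

\subsection{Hyperbolic dimension}\label{sub-hyp}

Here $f$ may also be rational of degree at least~$2$. We also allow functions meromorphic in $\CC\setminus\{\xi\}$ with an essential singularity at~$\xi$, since these are conjugate to functions meromorphic in~$\C$. The disk of radius $r$ about $a$ is denoted by $D(a,r)$.

We use the following facts from~\cite{Ber,Mil}. The Julia set is perfect, and repelling periodic points are dense in it. A point is called \emph{exceptional} if its backward orbit is finite. There are at most two such points, and the backward orbit of any other point accumulates at every point of $J(f)$. Every cycle of immediate attracting or parabolic basins contains a singular value.

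A \emph{system} for $f$ consists of a Jordan domain $U$ and finitely many inverse branches $S_j$ of iterates of $f$, univalent near $\overline U$, such that the sets $S_j(\overline U)$ are pairwise disjoint subsets of~$U$. Its limit set is contained in $J(f)$. The supremum of the dimensions of these limit sets is the hyperbolic dimension $\hyp f$; see~\cite{Sh,Rem}. Thus $\hyp f\leq\dim J(f)$. By Bowen's formula~\cite{MaU}, if $f$ has a system with
\begin{equation}\label{bowen}
\sum_j\inf_U\|S_j'\|^t>1,
\end{equation}
then $\hyp f>t$. The Euclidean derivative may be used here as well.

A system involves only the values of $f$ near a compact set which contains neither a critical point nor the essential singularity. If $f_n\to f$ uniformly near this set, then $f_n$ has a system close to the given one, and the dimensions of the limit sets converge. In particular, $\hyp f$ is lower semicontinuous in holomorphic families.

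\subsection{The series}\label{sub-series}

Let $f$ be transcendental and let $U$ be a bounded Jordan domain whose closure does not meet $\overline{\sing(f^{-1})}$. The branches $\varphi_1,\varphi_2,\dots$ of $f^{-1}$ are univalent in a fixed neighborhood of $\overline U$ and have disjoint images. They tend to $\infty$ uniformly on $\overline U$. Koebe's theorems, applied to $1/\varphi_j$, give a constant $C$ such that
\begin{equation}\label{koebe}
\sup_{U}\|\varphi_j'\|\leq C\inf_U\|\varphi_j'\|
\quad\text{and}\quad
\sup_U|\varphi_j'/\varphi_j|\leq C
\end{equation}
for large~$j$.

Composing $f$ with fractional linear maps changes the terms of~\eqref{series} only by bounded factors. It follows that convergence of~\eqref{series} depends only on the component of $\CC\setminus\overline{\sing(f^{-1})}$ containing~$a$. The series converges for $t=2$ because the sphere has finite area. For $f\in\S$ we have $\Theta(M\circ f)=\Theta(f)$.

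\begin{lemma}\label{lower}
Let $f\in\S$ and $t>0$. If~\eqref{series} diverges, then $\hyp f>t$.
\end{lemma}

\begin{proof}
Suppose first that $\infty$ is not exceptional. We argue as in~\cite{KU}. Let $U$ be a disk as above which meets $J(f)$. There are $x\in U$ and $k\in\N$ with $f^k(x)=\infty$. The map $f^k$ takes a small neighborhood of $x$ onto a neighborhood of $\infty$, as a covering branched at most over $\infty$, and $\|(f^k)'\|$ is bounded there. For large $j$ there is thus a branch $\psi_j$ of $f^{-k}$ near $\varphi_j(\overline U)$ with values near $x$ and $\|\psi_j'\|\geq c>0$. By~\eqref{koebe}, finitely many of the maps $\psi_j\circ\varphi_j$ form a system satisfying~\eqref{bowen}.

Suppose now that $\infty$ is exceptional. By Iversen's theorem $\infty$ is an asymptotic value. Since $f\in\S$, there is a univalent map $\theta\colon\{\re w>x_0\}\to\C\setminus\{0\}$ such that $f(\theta(w))=e^w$ and $\theta(w)\to\infty$ as $\re w\to\infty$. In every horizontal strip Koebe's theorems yield
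\[
\theta(w)=O(|w|^2),\quad 1/\theta'(w)=O(|w|^3),\quad \theta'(w)/\theta(w)=O(1/|w|)
\]
as $\re w\to\infty$. Hence the branches $\ell(z)=\theta(\log z)$ of $f^{-1}$ with bounded $\im\log z$ satisfy
\begin{equation}\label{ell}
\ell(z)\to\infty,\quad \frac{\ell(z)}{z}\to0,\quad \frac{z\ell'(z)}{\ell(z)}\to0,\quad \|\ell'(z)\|\to\infty
\quad\text{as } z\to\infty.
\end{equation}
Choose $x_1$ large and then $x_2$ much larger, and put
\[
U=\theta(\{w\colon x_1<\re w<x_2,\ |\im w|<2\pi\}).
\]
Then $\overline U$ contains no singular value. Call a set \emph{narrow} if it lies in a disk $D(z,|z|/10)$.

By~\eqref{koebe} and~\eqref{ell}, for large $j$ some branch $\ell$ with $\|\ell'\|\geq2$ maps $\varphi_j(\overline U)$ onto a narrow set far from the origin. As long as the set obtained meets $\{|z|\geq e^{x_2-1}\}$, we apply another branch $\ell$, with $|\im\log z|<2\pi$. By~\eqref{ell} each such step has $\|\ell'\|\geq2$, at least halves the maximal modulus, and gives a narrow subset of $\{|z|>e^{x_1+1}\}$. We end with a narrow subset of $\{e^{x_1+1}<|z|<e^{x_2-1}\}$. One more branch $\ell$ maps this set into~$U$.

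Let $k_j$ be the number of steps, and let $S_j$ be the composition of $\varphi_j$ with these $k_j$ branches. Then $S_j(\overline U)\subset U$ and $\|S_j'\|\geq c\,2^{k_j}\|\varphi_j'\|$, with $c>0$ independent of~$j$. Maps $S_j$ with the same $k_j$ have disjoint images. Since $\sum_j\inf\|\varphi_j'\|^t=\infty$ while $\sum_k2^{-kt}<\infty$, there exists $k$ with $\sum_{k_j=k}\inf\|S_j'\|^t>1$. A finite part of this sum gives~\eqref{bowen}.
\end{proof}

\subsection{Perturbation of parabolic points}\label{sub-par}

Let $(f_\lambda)$ be a holomorphic one-parameter family of transcendental meromorphic functions, or of rational functions of degree at least~$2$. Suppose that a finite periodic point of period $p$ depends holomorphically on $\lambda$, and let $\kappa(\lambda)$ be its multiplier. Assume that $\kappa(\lambda_0)$ is a primitive $q$-th root of unity, with $q\geq2$, and that $\kappa'(\lambda_0)\neq0$.

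We use $\eps=\kappa(\lambda)^q-1$ as the parameter and write $f_\eps$. After an affine conjugation the periodic point is~$0$, and $g_\eps:=f_\eps^{pq}$ satisfies
\[
g_\eps(z)=z\left(1+\eps-\frac{z^N}{N}+O(\eps z)+O(z^{N+1})\right).
\]
Here $N$ is a positive multiple of~$q$; see~\cite[\S10]{Mil}. We put $u=z^{-N}$ and identify
\[
\Sigma=\{u\colon |u|>R,\ -\pi/4<\arg u<5\pi/4\}
\]
with a sector in the $z$-plane by $z=u^{-1/N}$. In this coordinate $g_\eps$ becomes $G_\eps(u)=u+E_\eps(u)$, where
\begin{equation}\label{E}
E_\eps(u)=1-N\eps u+O\bigl((1+|\eps u|)(|u|^{-1/N}+|\eps|)\bigr).
\end{equation}
Fix a small absolute constant $\eta>0$. For large $R$ and small $\eps$, the error term is at most $\eta(1+|\eps u|)$ whenever $|u|>R/2$, whatever the argument of~$u$.

Let $\eps$ be small with $|\arg\eps+\pi/2|<\pi/4$. By Rouch\'e's theorem $E_\eps$ has exactly one zero $u_\eps$ in~$\Sigma$, and $u_\eps\sim1/(N\eps)$. It corresponds to a fixed point $\zeta(\eps)$ of $g_\eps$ with multiplier $\mu=1+E_\eps'(u_\eps)$, and $\mu-1\sim-N\eps$. Put
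\begin{equation}\label{T}
\omega_\eps=\frac{1+E_\eps'/2}{E_\eps}\,du,\qquad
T(\eps)=2\pi i\operatorname{res}_{u_\eps}\omega_\eps=2\pi i\left(\frac1{\mu-1}+\frac12\right).
\end{equation}
Then $T(\eps)\sim-2\pi i/(N\eps)$, and $T(\eps)$ is real if and only if $|\mu|=1$. For $\sigma$ in any fixed disk and large $n\in\N$, Rouch\'e's theorem gives a holomorphic function $\eps_n(\sigma)$ with
\[
T(\eps_n(\sigma))=n-\sigma,\qquad N\eps_n(\sigma)\sim-2\pi i/n .
\]

If $|\eps u|$ is bounded, Cauchy's estimates give $E_\eps'=O(|u|^{-1})$ and $E_\eps''=O(|u|^{-2})$ near~$u$. If also $|E_\eps(u)|\geq1/2$, then
\begin{equation}\label{step}
\int_u^{G_\eps(u)}\omega_\eps
=\left(1-\frac{E_\eps'(u)}2\right)+\frac{E_\eps'(u)}2+O(|u|^{-2})
=1+O(|u|^{-2}).
\end{equation}

Let $\tau$ be a primitive of $\omega_0$ in~$\Sigma$, so that $\tau'(u)\to1$ as $u\to\infty$. Let $\Sigma_+$ and $\Sigma_-$ be the parts of $\{|u|>4R\}$ where $|\arg u|<\pi/8$ and $|\arg u-\pi|<\pi/8$, respectively. By~\eqref{step} the limits
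\[
\Phi_\pm(u)=\lim_{k\to\infty}\left(\tau(G_0^{\pm k}(u))\mp k\right)
\]
exist in $\Sigma_\pm$, and also where $\im\tau(u)$ is large. Moreover, $\Phi_\pm-\tau\to0$ as $\im\tau\to+\infty$. These are the attracting and repelling Fatou coordinates. We recall their standard properties; see~\cite[\S10]{Mil} and~\cite{Sh}.

Let $A$ be the component of $F(f_0)$ containing $\Sigma_+$. Then $\Phi_+$ extends to a holomorphic function $\Phi\colon A\to\C$ with $\Phi\circ g_0=\Phi+1$. Let $\Psi$ be the inverse of $\Phi_-$, with values in the $z$-plane, so that $\Psi(w+1)=g_0(\Psi(w))$. It is univalent in the far left part of every horizontal strip, and also in a half-plane $\Pi=\{\im w>y_0\}$. We have $\Psi(\Pi)\subset A$, and
\begin{equation}\label{Psi}
\Psi(w)\to0\quad\text{and}\quad |\Psi'(w)|\asymp|w|^{-1-1/N}\quad\text{as } w\to\infty \text{ in }\Pi.
\end{equation}
The set
\[
J^*=\{w\in\C\colon \Psi(w-j)\in J(f_0)\text{ for large }j\in\N\}
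\]
is closed, has no isolated points, and satisfies $J^*+1=J^*$. The functional equation extends $\Psi$ to a map $\C\setminus J^*\to F(f_0)$.

Let $\Omega$ be the component of $\C\setminus J^*$ containing~$\Pi$. Then $\Psi(\Omega)\subset A$. A suitable lower half-plane is mapped by $\Psi$ into the Fatou component containing the next attracting petal. This component differs from $A$ since $N\geq2$. Hence $\im w$ is bounded below in~$\Omega$. The horn map $H=\Phi\circ\Psi\colon\Omega\to\C$ commutes with $w\mapsto w+1$, and by our normalization
\begin{equation}\label{H}
H(w)=w+O(e^{-2\pi\im w})\quad\text{as }\im w\to+\infty.
\end{equation}

The next lemma is a version of a theorem of Lavaurs~\cite{Lav}; see also~\cite{Sh,Oud}. We include a proof, since we need the case $N>q$ as well as the exact value of the phase.

\begin{lemma}\label{lavaurs}
Let $X\subset A$ and $Y\subset\C$ be compact. If $j\in\N$ is sufficiently large, then
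\[
g_{\eps_n(\sigma)}^{\,n-j}(z)\to\Psi(\Phi(z)+\sigma-j)\quad\text{as } n\to\infty,
\]
uniformly for $z\in X$ and $\sigma\in Y$.
\end{lemma}

\begin{proof}
Replacing $X$ by its image under an iterate of $g_0$, we may assume that $X\subset\Sigma_+$. Write $\eps=\eps_n(\sigma)$ and $G=G_\eps$. Let $u$ and $u'$ range over compact subsets of $\Sigma_+$ and $\Sigma_-$, and put $u_k=G^k(u)$.

With $\alpha=1-N\eps$ we have $\alpha^k=e^{2\pi ik/n}+o(1)$, uniformly for $k\leq n$. By~\eqref{E} we have $u_{k+1}=\alpha u_k+1+O(\eta)$ as long as $u_k\in\Sigma$ and $|u_k|\leq n$. For large $n$, induction gives
\[
u_k=u+\frac n\pi\sin\left(\frac{\pi k}n\right)e^{\pi ik/n}+O(\eta k)\quad\text{for } 0\leq k\leq n/2,
\]
with an absolute constant in the error term. Indeed, since $\eta$ is small, this formula implies that
\[
u_k\in\Sigma,\qquad \tfrac14(|u|+k)\leq|u_k|\leq n,\qquad E_\eps(u_k)=e^{2\pi ik/n}+O(\eta).
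\]
Thus the orbit of $u$ follows the right half of the circle through $0$ with center $in/(2\pi)\sim u_\eps$. In the same way, the backward orbit of $u'$ follows the left half.

Let $k=\lfloor n/2\rfloor$ and $k'=n-j-k$. Then $G^k(u)$ and $G^{-k'}(u')$ lie in a disk $\Delta_n$ of radius $O(\eta n)$ about $in/\pi$. There $E_\eps=-1+O(\eta)$, so the primitives of $\omega_\eps$ are univalent in~$\Delta_n$.

Take the primitive of $\omega_\eps$ which agrees with $\tau$ at $2iR$. It tends to $\tau$ locally uniformly in~$\Sigma$. Let $\tau^+$ and $\tau^-$ be its continuations to $\Delta_n$ along the two orbits. By the residue theorem, $\tau^+-\tau^-=T(\eps)=n-\sigma$. Now sum~\eqref{step} along the orbits. The errors are dominated by a convergent series, and they converge termwise to those for $\eps=0$. Hence
\[
\tau^+(G^k(u))=\Phi_+(u)+k+o(1),\qquad \tau^-(G^{-k'}(u'))=\Phi_-(u')-k'+o(1).
\]
The equation $G^k(u)=G^{-k'}(u')$ therefore takes the form
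\[
\Phi_-(u')=\Phi_+(u)+\sigma-j+o(1).
\]
If $j$ is large, the limiting equation has a solution $u'$ in a fixed compact subset of~$\Sigma_-$. The conclusion follows from Rouch\'e's theorem.
\end{proof}

\begin{lemma}\label{large}
Suppose that $0$ is not exceptional for~$f_0$. Let $\sigma_n\to\sigma$, where $\im\sigma<0$. Then
\[
\hyp f_{\eps_n(\sigma_n)}>\frac{2N}{N+1}\quad\text{for large } n.
\]
\end{lemma}

\begin{proof}
Put $H_\sigma=H+\sigma$. By~\eqref{H} we may increase $y_0$ so that $H_\sigma$ has an inverse branch $K\colon\Pi\to\Pi$ with $\im K(w)\geq\im w+|\im\sigma|/2$ and
\begin{equation}\label{K}
K^b(w)=w-b\sigma+O(1),\qquad \tfrac12\leq|(K^b)'(w)|\leq2,
\end{equation}
uniformly for $w\in\Pi$ and $b\geq0$.

In the coordinate $e^{2\pi iw}$, the set $\Omega$ becomes a bounded punctured neighborhood of~$0$, and $H_\sigma$ becomes a map which fixes $0$ with multiplier $e^{2\pi i\sigma}$. This multiplier has modulus greater than~$1$. By Cauchy's estimate there is thus a smallest $k\geq1$ with $H_\sigma^k(\Pi)\not\subset\Omega$. The domain $H_\sigma^k(\Pi)$ meets $\Omega$, so it meets $\partial\Omega\subset J^*$. As $J^*$ is perfect, there exists $w_0\in\Pi$ with $H_\sigma^k(w_0)\in J^*$ and $(H_\sigma^k)'(w_0)\neq0$.

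Fix a large $j$. Then $L(w)=\Psi(H_\sigma^k(w)-j)$ is univalent near $w_0$, and $L(w_0)\in J(f_0)$. Let $U\Subset U'$ be small disks centered at $L(w_0)$. For $a,b\in\Z$ with $b\geq0$ define
\[
S_{a,b}(z)=\Psi\bigl(K^b(L^{-1}(z))+a\bigr),\qquad z\in U'.
\]
If $U'$ is small enough, these maps have pairwise disjoint images. By~\eqref{Psi} and~\eqref{K} they tend to $0$ uniformly as $|a|+b\to\infty$, and
\begin{equation}\label{Sab}
|S_{a,b}'(z)|\geq c\,(1+|a|+b)^{-1-1/N}
\end{equation}
with some $c>0$.

We claim that each $S_{a,b}$ is, near $\overline U$, a uniform limit of inverse branches of iterates of $f_{\eps_n(\sigma_n)}$. Let $w\in L^{-1}(U')$ and $w'=K^b(w)+a$. Then $H_\sigma^i(w')\in\Omega$ for $0\leq i<b+k$, and $H_\sigma^{b+k}(w')=H_\sigma^k(w)+a$. Applying Lemma~\ref{lavaurs} $b+k$ times, we find that suitable iterates of $g_{\eps_n(\sigma_n)}$ map $\Psi(w')$ to points tending to $\Psi(H_\sigma^k(w)+a-j')$, where $j'$ is large. After $j'-a-j$ further iterations the limit is $L(w)$. The claim now follows from Hurwitz's theorem.

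Since $0$ is not exceptional, there are $x\in U$ and $l\in\N$ with $f_0^l(x)=0$. As in the first part of the proof of Lemma~\ref{lower}, for large $|a|+b$ there is a branch $\psi_{a,b}$ of $f_0^{-l}$ on $S_{a,b}(U')$ with values near $x$, and $|\psi_{a,b}'|$ is bounded below independently of $a$ and~$b$. The maps $\psi_{a,b}\circ S_{a,b}$ send $\overline U$ onto disjoint subsets of~$U$.

For $t=2N/(N+1)$, the $t$-th power of the right side of~\eqref{Sab} is a constant multiple of $(1+|a|+b)^{-2}$. The sum of these terms diverges. Hence finitely many of the maps $\psi_{a,b}\circ S_{a,b}$ satisfy~\eqref{bowen}. For large $n$, the inverse branches approximating them form a system for $f_{\eps_n(\sigma_n)}$ which satisfies~\eqref{bowen} as well.
\end{proof}

The following lemma is needed only for the value~$2$ in Theorem~\ref{thm1}.

\begin{lemma}\label{landing}
Suppose that $f_0\in\S$. Then there exist a point $s\in A$ in the forward orbit of a finite singular value and $\sigma\in\C$ such that $\im\sigma<0$ and $\Phi(s)+\sigma\in J^*$.
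\end{lemma}

\begin{proof}
Let $V$ be the set of those points $f_0^i(v)$, with $v\in\sing(f_0^{-1})\cap\C$ and $0\leq i<pq$, which are defined and lie in~$A$. This set is finite and non-empty. Choose $s\in V$ such that $y=\im\Phi(s)$ is maximal, and put $\Pi'=\{\im w>y\}$.

It suffices to show that $\Omega\not\subset\Pi'$. For then, as $\Omega$ is open and $\im w$ is bounded below on it, there exists $w_1\in\partial\Omega\subset J^*$ with $\im w_1<y$. We may then take $\sigma=w_1-\Phi(s)$.

The function $\Phi$ has an inverse branch $\chi$ which is defined in an upper half-plane, where $\chi=\Psi\circ H^{-1}$, and in the far right part of every horizontal strip. All branches of $g_0^{-1}$ exist in every simply connected subdomain of $A\setminus V$. By the choice of $y$, the relation $\chi(w-1)=g_0^{-1}(\chi(w))$ thus extends $\chi$, step by step, to a univalent map $\Pi'\to A$.

As $k\to\infty$ we have $\chi(w-k)\to0$ if $\im w$ is large. By the theorems of Montel and Vitali this holds locally uniformly in~$\Pi'$. A backward orbit converging to $0$ eventually lies in a repelling petal, and by connectedness this is the same petal for all $w\in\Pi'$. Hence
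\[
\beta(w)=\Phi_-(\chi(w-k))+k,\qquad k\text{ large},
\]
defines a holomorphic function in~$\Pi'$. It satisfies $\beta(w+1)=\beta(w)+1$, and $\beta(w)-w\to0$ as $\im w\to+\infty$. Since $\Psi(\beta(w)-k)=\chi(w-k)\in A$, it omits $J^*$. So $\beta(\Pi')\subset\Omega$ and $\Psi\circ\beta=\chi$.

Suppose that $\Omega\subset\Pi'$. Schwarz's lemma, applied in the coordinate $e^{2\pi iw}$, shows that $\beta$ is the identity. Thus $\Omega=\Pi'$, $\Psi=\chi$ in $\Pi'$, and $\partial\Pi'\subset J^*$. Take a segment $I\subset\partial\Pi'$ far to the right, so that $\chi$ is holomorphic near $I$ with values in~$A$. For large $j$ we have $\Psi(I-j)\subset J(f_0)$. There are only countably many prepoles, so $g_0^j$ is holomorphic at $\Psi(w-j)$ for some $w\in I$. By continuity, $g_0^j(\Psi(w-j))=\chi(w)\in A$. This contradicts the invariance of the Julia set.
\end{proof}

\subsection{The model functions}

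For $m\geq2$ we put
\[
Q_m(z)=\tanh\left(m\operatorname{artanh}\frac zm\right)=\frac{(m+z)^m-(m-z)^m}{(m+z)^m+(m-z)^m},
\]
and we put $Q_\infty(z)=\tanh z$. These functions are odd, their singular values are $\pm1$, and $Q_m'(0)=1$. Moreover, $|Q_m(z)|<1$ for $|z|\leq1/2$. Let $\xi_m=m$. This is a critical point of $Q_m$ if $m<\infty$, and the essential singularity if $m=\infty$.

For $0<|\lambda|<1$, the attracting fixed point $0$ of $\lambda Q_m$ attracts a singular value. By symmetry it attracts both singular values~$\pm\lambda$.

\begin{lemma}\label{model}
For $2\leq m\leq\infty$ we have $\sup_{0<|\lambda|<1}\hyp(\lambda Q_m)=2$.
\end{lemma}

\begin{proof}
We apply \S\ref{sub-par} to the fixed point $0$ of $\lambda Q_m$, with $\lambda_0=e^{2\pi i/q}$ and $q$ even. Thus $1+\eps=\lambda^q$. The point $0$ is not exceptional.

Each cycle of attracting directions at $0$ is invariant under rotation by $2\pi/q$, and hence under $z\mapsto-z$. So the corresponding cycle of immediate basins contains both singular values. There is therefore only one such cycle, which means that $N=q$.

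It follows that the fixed points of $g_\eps$ near $0$ are the point $0$ and the $q$ points in the cycle of $\zeta(\eps)$. The latter all have multiplier~$\mu$. Integrating over a fixed small circle, we obtain
\[
\frac1\eps+\frac q{\mu-1}=\frac1{2\pi i}\oint\frac{dz}{g_\eps(z)-z}=O(1)\quad\text{as }\eps\to0.
\]
By~\eqref{T} this gives
\[
\re\frac1{\eps_n(\sigma)}=\frac{q\im\sigma}{2\pi}+O(1)
\]
for large $n$, with a bound independent of~$\sigma$. If $\im\sigma$ is sufficiently negative, then $\re(1/\eps_n(\sigma))<-1/2$, which is equivalent to $|\lambda|<1$. By Lemma~\ref{large} the supremum exceeds $2q/(q+1)$. Now let $q\to\infty$.
\end{proof}

\begin{lemma}\label{rescale}
Let $f$ be transcendental and let $v$ be an isolated point of $\sing(f^{-1})$. Then there are $m\in\{2,3,\dots,\infty\}$ and fractional linear maps $M_k$ and $L_k$, with $L_k(\xi_m)=\infty$, such that
\[
h_k:=M_k\circ f\circ L_k\to Q_m
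\]
locally uniformly in $\CC\setminus\{\xi_m\}$. Moreover, $M_k(v)=-1$, and $M_k\to1$ locally uniformly in $\CC\setminus\{v\}$.
\end{lemma}

\begin{proof}
We may assume that $v=0$. Since $v$ is isolated, there is an algebraic or a logarithmic singularity over it.

In the first case $f(z)\sim C(z-c)^m$ near some point $c$, with $m\geq2$. Then
\[
\frac{f(c+\delta\zeta)}{C\delta^m}\to\zeta^m\quad\text{as }\delta\to0.
\]
In the second case $f(\theta(w))=e^w$ for a function $\theta$ univalent in a left half-plane. By Koebe's theorem, $(\theta(x+w)-\theta(x))/\theta'(x)\to w$ as $x\to-\infty$. Hence
\[
e^{-x}f(\theta(x)+\theta'(x)\zeta)\to e^\zeta\quad\text{as } x\to-\infty.
\]
In both cases the convergence is locally uniform in~$\C$. Now substitute $\zeta=(m+z)/(m-z)$ in the first case and $\zeta=2z$ in the second, and postcompose with $w\mapsto(w-1)/(w+1)$.
\end{proof}

Note that \emph{all} singular values of $h_k$ are close to $\pm1$ for large~$k$.

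\begin{lemma}\label{cont}
Let $h$ be meromorphic in $\CC\setminus\{\xi\}$, with an essential singularity at~$\xi$. Let $\Lambda$ be the set of $\lambda\neq0$ for which the closure of the set of singular values of $\lambda h$ lies in the basin of an attracting fixed point of $\lambda h$. Then $\Lambda$ is open and $\lambda\mapsto\dim J(\lambda h)$ is continuous in~$\Lambda$.
\end{lemma}

\begin{proof}
Openness follows by compactness. Let $\lambda$ vary in a disk contained in~$\Lambda$. Since $\xi\in J(\lambda h)$, the point $\xi$ is not a singular value of $\lambda h$. So it is not exceptional, and its backward orbit is dense in $J(\lambda h)$.

If $w(\lambda)\in J(\lambda h)$ depends holomorphically on $\lambda$, then $w(\lambda)/\lambda$ avoids $\overline{\sing(h^{-1})}$. Hence the solutions of $\lambda h(z)=w(\lambda)$ are holomorphic functions of $\lambda$ with disjoint graphs. By induction the backward orbit of $\xi$ moves holomorphically. This motion extends to the sphere~\cite{MSS,Slo}. Thus $J(\lambda'h)$ is the image of $J(\lambda h)$ under a quasiconformal map whose dilatation tends to $1$ as $\lambda'\to\lambda$. The conclusion follows from the H\"older continuity of this map and its inverse.
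\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec3}

Let $m$ and $h_k$ be as in Lemma~\ref{rescale}. Every function $\lambda h_k$ is conjugate by $L_k$ to a function of the form $M\circ f$. It therefore suffices to find $k$ and $\lambda$ such that $\dim J(\lambda h_k)=d$ and $\lambda$ lies in the set $\Lambda$ which Lemma~\ref{cont} associates with~$h_k$.

We first choose a path of parameters for the model. Call $\lambda$ \emph{bad} if $0<|\lambda|<1$ and the orbit of $\lambda$ or $-\lambda$ under $\lambda Q_m$ contains~$\xi_m$. For $m=\infty$ there are no bad parameters. For $m<\infty$ there are at most countably many, since the functions $\lambda\mapsto(\lambda Q_m)^i(\pm\lambda)$ are rational and vanish at~$0$. The parameter $1/8$ is not bad.

By Lemma~\ref{model} and lower semicontinuity, there is a parameter $\lambda_1$ in the punctured unit disk which is not bad and satisfies $\hyp(\lambda_1Q_m)>d$. Join $1/8$ to $\lambda_1$ by a path $\Gamma$ in the punctured unit disk which avoids the bad parameters.

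We claim that $h=h_k$ has the following properties if $k$ is large.
\begin{enumerate}
\item[(a)] The singular values of $h$ lie in $D(0,3/2)$, and $|h(z)|<1$ for $|z|\leq1/2$.
\item[(b)] $\Gamma\subset\Lambda$.
\item[(c)] $\dim J(\lambda_1h)>d$.
\end{enumerate}
Property (a) follows from Lemma~\ref{rescale}. For $\lambda\in\Gamma$, the orbits of $\pm\lambda$ under $\lambda Q_m$ converge to the attracting fixed point $0$ and avoid~$\xi_m$. The singular values of $\lambda h_k$ tend uniformly to $\pm\lambda$. So (b) follows from the compactness of~$\Gamma$. Finally, the compact set involved in a system for $\lambda_1Q_m$ does not contain~$\xi_m$. The system therefore persists, which gives~(c).

We fix such a function~$h$. For $0<\lambda\leq1/8$, property (a) shows that $\lambda h$ maps $\overline{D(0,1/2)}$ into $D(0,1/8)$ and has its singular values in $D(0,1/4)$. Hence $(0,1/8]\subset\Lambda$, and
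\[
J(\lambda h)\subset W:=\CC\setminus D(0,1/2).
\]

Next we show that $\dim J(\lambda h)\leq d$ for small~$\lambda$. Let $\varphi_j$ be the branches of $h^{-1}$ in $\{|w|>2\}\cup\{\infty\}$. By (a), the functions $s_j(x)=1/\varphi_j(1/x)$ are univalent in $D(0,1/2)$ and bounded by~$2$. For large $k$, the point $M_k^{-1}(\infty)$ lies in the given punctured neighborhood of~$v$. Our hypothesis thus yields
\[
\sum_j|s_j'(0)|^d<\infty.
\]
In the coordinate $x=1/w$, the set $W$ is the disk $|x|\leq2$, and the inverse branches of $\lambda h$ are its self-maps $x\mapsto s_j(\lambda x)$. By Koebe's theorem their Lipschitz constants are at most $C\lambda|s_j'(0)|$, with an absolute constant~$C$. Choose $\lambda_0\in(0,1/8)$ so small that
\[
\gamma:=\sum_j\bigl(C\lambda_0|s_j'(0)|\bigr)^d<1.
\]
Apart from the countable backward orbit of~$\xi_m$, the set $J(\lambda_0h)$ is covered, for every $n$, by the images of $W$ under the $n$-fold compositions of these branches. The $d$-th powers of the diameters of these images sum to at most $4^d\gamma^n$. Hence $\dim J(\lambda_0h)\leq d$.

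By Lemma~\ref{cont}, the function $\lambda\mapsto\dim J(\lambda h)$ is continuous on the connected set $[\lambda_0,1/8]\cup\Gamma\subset\Lambda$. In view of (c), it takes the value $d$ there. \qed

\section{Proof of Theorem~\ref{thm1} and the corollaries}

Let $f\in\S$. For every $M$ we have $0<\dim J(M\circ f)\leq2$. Applying Lemma~\ref{lower} to $M\circ f$ with $t=\dim J(M\circ f)$, we see that
\[
\dim J(M\circ f)\in\Theta(M\circ f)=\Theta(f).
\]
Conversely, all singular values of $f$ are isolated. So every $d\in\Theta(f)$ with $d<2$ is attained, by Theorem~\ref{thm2}. It remains to attain the value~$2$. For this we use a category argument, as in~\cite{Sh}.

After conjugating by a translation and postcomposing with a fractional linear map, we may assume that $f(0)=0$ and $f'(0)=1$. Consider the family $f_\lambda=\lambda f$ for $\lambda\neq0$. Its singular values are $\lambda v$, with $v\in\sing(f^{-1})$. A singular value is \emph{passive} at a parameter if, in some neighborhood of it, either $f_\lambda^k(\lambda v)\equiv\infty$ for some $k$, or the functions $\lambda\mapsto f_\lambda^k(\lambda v)$ are all defined and form a normal family. Let $Z$ be the set of parameters at which some singular value is not passive. It is closed in $\C\setminus\{0\}$. The following lemma is a special case of a theorem of Astorg, Benini and Fagella~\cite[Theorem~E]{ABF1}.

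\begin{lemma}\label{abf}
A disk $\Delta\subset\C\setminus\{0\}$ meets $Z$ if and only if $f_\lambda$ has a non-persistent parabolic cycle for some $\lambda\in\Delta$.
\end{lemma}

In particular, $1\in Z$. Let $t<2$ and let $\Delta$ be a disk which meets~$Z$. We will find $\lambda\in\Delta\cap Z$ with $\hyp f_\lambda>t$.

Take a non-persistent parabolic cycle as in Lemma~\ref{abf}, say of period~$p$. Near it, the multiplier is non-constant on some branch of the analytic set $\{(\lambda,z)\colon f_\lambda^p(z)=z\}$. So its values there cover an arc of the unit circle. Hence $\Delta$ contains parameters at which we are in the situation of \S\ref{sub-par}, with $q$ as large as we please.

We may assume that $p\geq3$. Indeed, take $q\geq3$ and consider the parameter $\eps_n(0)$ for large~$n$. There $T$ is real, so the cycle of $\zeta(\eps)$ is indifferent. This cycle has at least $q$ points and a non-constant multiplier, and we can start again with it.

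Since $p\geq3$, the parabolic point is not exceptional. We choose $q$ with $2q/(q+1)>t$ and use the notation of \S\ref{sub-par}.

Let $s$ and $\sigma$ be given by Lemma~\ref{landing}, and let $j$ be large. Then $\Psi(\Phi(s)+\sigma-j)\in J(f_0)$. After a small change of $\sigma$, keeping $\im\sigma<0$, we may assume that this point is a repelling periodic point~$z_1$. Both $s$ and $z_1$ have holomorphic continuations $s(\eps)$ and $z_1(\eps)$, with $s(\eps)$ in the orbit of a singular value of~$f_\eps$.

By Lemma~\ref{lavaurs} and Hurwitz's theorem, there is a sequence $\sigma_n\to\sigma$ such that, for large $n$, the equation
\[
g_\eps^{\,n-j}(s(\eps))=z_1(\eps)
\]
holds at $\eps=\eps_n(\sigma_n)$, but not identically. Expand the difference of the two sides at this parameter. Under each further passage around the cycle of $z_1(\eps)$, its first non-zero Taylor coefficient is multiplied by the multiplier of this repelling cycle. So the singular value is not passive.

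The corresponding parameters $\lambda$ thus lie in $\Delta\cap Z$ for large~$n$. By Lemma~\ref{large} they satisfy
\[
\hyp f_\lambda>\frac{2N}{N+1}\geq\frac{2q}{q+1}>t.
\]

We have shown that, for every $t<2$, the set $\{\lambda\in Z\colon\hyp f_\lambda>t\}$ is dense in~$Z$. It is also relatively open. By Baire's theorem there exists $\lambda\in Z$ with $\hyp f_\lambda=2$, and hence $\dim J(f_\lambda)=2$. \qed

\begin{proof}[Proof of Corollary~\ref{cor1}]
Every function in $\S_2$ has the form $M(e^{cz})$ and is thus conjugate to a function $M'\circ\tan$. For $f=\tan$ and $a=0$, the series~\eqref{series} is
\[
\sum_{k\in\Z}(1+k^2\pi^2)^{-t}.
\]
Hence $\Theta(\tan)=(1/2,2]$, and the first statement follows from Theorem~\ref{thm1}.

The function $\lambda\tan z$ is conjugate to $\lambda Q_\infty$. The argument of Section~\ref{sec3}, with $h=Q_\infty$, therefore gives every $d\in(1/2,2)$ with $0<|\lambda|<1$. The category argument above, with $f=\tan$, gives $d=2$.
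\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
We may assume that $\infty\notin\sing(f^{-1})$. Then the poles $a_j$ of $f$ are simple. If $b_j$ are the residues, then the series~\eqref{series} with $a=\infty$ is
\[
\sum_j\left(\frac{|b_j|}{1+|a_j|^2}\right)^t.
\]
By~\cite[Lemma~3.1]{BK} it converges for $t>2\rho/(2+\rho)$. If $f$ is elliptic, then the $a_j$ form finitely many translates of a lattice and the $b_j$ take only finitely many values. In this case the series converges if and only if $t>1$. Both statements now follow from Theorem~\ref{thm1}.
\end{proof}

\begin{remark}
The isolated singular value in Theorem~\ref{thm2} is used to separate the singular values into two clusters in Lemma~\ref{rescale}. This hypothesis holds, with $v=\infty$, for every entire function in~$\B$. We do not know whether the dimensions of the sets $J(M\circ f)$ form an interval for every meromorphic $f\in\B$.
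\end{remark}

\begin{thebibliography}{99}
\bibitem{AB} S. Albrecht and C. J. Bishop, Speiser class Julia sets with dimension near one. J. Anal. Math. 141 (2020), 49--98.
\bibitem{ABF1} M. Astorg, A. M. Benini and N. Fagella, Bifurcation loci of families of finite type meromorphic maps. arXiv:2107.02663.
\bibitem{ABF2} M. Astorg, A. M. Benini and N. Fagella, A universal model for the bifurcations of asymptotic values. arXiv:2603.15466.
\bibitem{Bar} K. Bara\'nski, Hausdorff dimension and measures on Julia sets of some meromorphic maps. Fund. Math. 147 (1995), 239--260.
\bibitem{Ber} W. Bergweiler, Iteration of meromorphic functions. Bull. Amer. Math. Soc. 29 (1993), 151--188.
\bibitem{BC1} W. Bergweiler and W. Cui, The Hausdorff dimension of Julia sets of meromorphic functions in the Speiser class. arXiv:2105.00938.
\bibitem{BC2} W. Bergweiler and W. Cui, The Hausdorff dimension of escaping sets of meromorphic functions in the Speiser class. arXiv:2209.06270.
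\bibitem{BK} W. Bergweiler and J. Kotus, On the Hausdorff dimension of the escaping set of certain meromorphic functions. Trans. Amer. Math. Soc. 364 (2012), 5369--5394.
\bibitem{KU} J. Kotus and M. Urba\'nski, Hausdorff dimension and Hausdorff measures of Julia sets of elliptic functions. Bull. London Math. Soc. 35 (2003), 269--275.
\bibitem{Lav} P. Lavaurs, Syst\`emes dynamiques holomorphes: explosion de points p\'eriodiques paraboliques. Thesis, Universit\'e Paris-Sud, 1989.
\bibitem{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, On the dynamics of rational maps. Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 193--217.
\bibitem{MaU} R. D. Mauldin and M. Urba\'nski, Dimensions and measures in infinite iterated function systems. Proc. London Math. Soc. 73 (1996), 105--154.
\bibitem{May} V. Mayer, The size of the Julia set of meromorphic functions. Math. Nachr. 282 (2009), 1189--1194.
\bibitem{MU} V. Mayer and M. Urba\'nski, The exact value of Hausdorff dimension of escaping sets of class $\B$ meromorphic functions. Geom. Funct. Anal. 32 (2022), 53--80.
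\bibitem{McM1} C. T. McMullen, Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps. Comment. Math. Helv. 75 (2000), 535--593.
\bibitem{McM2} C. T. McMullen, The Mandelbrot set is universal. In: The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000, 1--17.
\bibitem{Mil} J. Milnor, Dynamics in one complex variable. Third edition, Princeton Univ. Press, 2006.
\bibitem{Oud} R. Oudkerk, The parabolic implosion for $f_0(z)=z+z^{\nu+1}+O(z^{\nu+2})$. Thesis, University of Warwick, 1999.
\bibitem{Rem} L. Rempe, Hyperbolic dimension and radial Julia sets of transcendental functions. Proc. Amer. Math. Soc. 137 (2009), 1411--1420.
\bibitem{Sh} M. Shishikura, The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets. Ann. of Math. 147 (1998), 225--267.
\bibitem{Slo} Z. S\l odkowski, Holomorphic motions and polynomial hulls. Proc. Amer. Math. Soc. 111 (1991), 347--355.
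\bibitem{St94} G. M. Stallard, The Hausdorff dimension of Julia sets of meromorphic functions. J. London Math. Soc. 49 (1994), 281--295.
\bibitem{St00a} G. M. Stallard, The Hausdorff dimension of Julia sets of entire functions IV. J. London Math. Soc. 61 (2000), 471--488.
\bibitem{St00b} G. M. Stallard, The Hausdorff dimension of Julia sets of hyperbolic meromorphic functions II. Ergodic Theory Dynam. Systems 20 (2000), 895--910.
\end{thebibliography}
\end{document}
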